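# Resonant instability of linearly stable dark soliton trains in the perturbed cubic nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stationary states of the repulsive nonlinear Schrödinger equation on a ring are studied under a weak higher order nonlinearity, such as a quintic term. We prove that these soliton trains, real or intrinsically complex and of any depth, remain linearly stable for every number of density notches. We then prove that a dense set of them is nonlinearly unstable, however weak the perturbation. The cause is a 2:1 resonance between a negative-energy vibration of the train and a positive-energy sound mode. At resonance a disturbance of size $\delta$ can grow to a fixed size in a time of order $1/\delta$, and this order is sharp. The known orbital stability of all soliton trains therefore singles out the cubic nonlinearity among analytic repulsive ones.

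## I. INTRODUCTION

The cubic nonlinear Schrödinger equation (NLSE) describes a Bose-Einstein condensate in a narrow ring trap. It is integrable, whereas the corrections to it generally are not. Carr, Kutz, and Reinhardt [1] tested its stationary states [2] numerically against noise and against a quintic term. For repulsive nonlinearity they found that dark and grey soliton trains were stable under both.

For the purely cubic equation that conclusion is now a theorem. Gallay and Hărăguş [3] proved orbital stability against perturbations with the periodicity of the train. Bottman, Deconinck, and Nivala [4] found the full linear spectrum and proved orbital stability in $H^2$ for any number of notches. Gallay and Pelinovsky [5] gave a direct proof for the real states. The proofs in [4,5] use a higher conserved quantity, because a train with several notches does not minimize the energy. For general nonlinearities there are criteria for co-periodic stability and for side-band spectral instability [6,7]. These do not decide whether a linearly stable train with many notches is stable under the nonlinear flow.

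Here we show that the linear stability survives a weak higher order nonlinearity, but the nonlinear stability does not. To our knowledge this is the first proof of nonlinear instability for linearly stable periodic waves of the repulsive NLSE with a local nonlinearity.

The mechanism goes back to Cherry [8], and is known in wave theory as explosive resonance [9]. Negative-energy modes of the NLSE are also known to cause instability by coupling to a continuous spectrum [10], which a ring does not have. In the quantum Bose gas, the related decay of one Bogoliubov excitation into three was found to require a term that breaks integrability [11]. Our unstable solution is built from a series of the type used by Kozlov and Furta [12] for ordinary differential equations, followed by a compactness argument in the manner of Merle [13]. The main new steps are to locate an exact resonance among trains of any shape, to show that its coupling does not vanish, and to control all the other modes.

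## II. PERIODIC SOLUTIONS ON THE RING

### A. Review of analytic solutions

We consider

$$
i\partial_t f=-\partial_x^2 f+g_b(|f|^2)f,\qquad g_b(\rho)=2\rho+\sum_{n\ge2}\gamma_n b^{\,n-1}\rho^n. \tag{1}
$$

The $\gamma_n$ are real and not all zero, and $\sum\gamma_n\rho^n$ converges near $0$. Let $p$ be the first index with $\gamma_p\ne0$, and let $G_b(\rho)=\int_0^\rho g_b$. The cubic-quintic equation of [1] is, after rescaling, the case $g_b=2\rho+b\rho^2$. The parameter $b$ may have either sign.

For $r$ in the convex set $\mathcal P=\{r\in\mathbb R^3:|r_1|<r_2<r_3\}$, define a stationary state $e^{-i\mu t}\phi(x)$ by

$$
\phi''=(g_b(|\phi|^2)-\mu)\phi,\quad \mu=r_1^2+r_2^2+r_3^2,\quad \phi(0)=r_1,\quad\phi'(0)=ir_2r_3. \tag{2}
$$

At $b=0$ these are, up to phase and translation, the soliton trains of [2]. Their density is

$$
\rho=|\phi|^2=r_1^2+(r_2^2-r_1^2)\,\mathrm{sn}^2\!\Big(\sqrt{r_3^2-r_1^2}\;x\,\Big|\,\frac{r_2^2-r_1^2}{r_3^2-r_1^2}\Big).
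$$

The *real* (sn-type) trains have $r_1=0$. The others are *intrinsically complex*.

Fix a bounded, convex, open set $\mathcal O$ with closure in $\mathcal P$. Every compact subset of $\mathcal P$ lies in such a set. Below, $r\in\overline{\mathcal O}$ and $|b|<b_0$, where $b_0>0$ depends only on $\mathcal O$ and the $\gamma_n$.

Equation (2) conserves $J=\mathrm{Im}\,\bar\phi\phi'$ and $E=|\phi'|^2-G_b(\rho)+\mu\rho$, and

$$\rho'^2=4[\rho(E+G_b(\rho)-\mu\rho)-J^2].$$

The turning points are simple. Hence for small $b$ the density has a minimal period $T$, with one notch per period, and

$$\phi(x+T)=e^{i\theta}\phi(x).$$

Both $T$ and $\theta$ are analytic in $(r,b)$, and we take $\theta=\pi$ on $r_1=0$. If $j\theta\in2\pi\mathbb Z$, then $\phi$ is a stationary state with $j$ notches on the ring of circumference $L=jT$.

### B. Types of stability

Let $d_s(f)$ be the $H^s$ distance on the ring from $f$ to the orbit $\{e^{i\vartheta}\phi(\cdot-x_0)\}$. Thus a drift of the train or of its phase does not count as instability. The state is *orbitally stable* if $\sup_t d_1(f(t))\to0$ as $d_1(f(0))\to0$.

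**Theorem 1.** *Let $|b|<b_0$ and $r\in\mathcal O$. All Bogoliubov frequencies of $\phi$ are real, for every Floquet exponent. On every ring carrying $\phi$, the linearized flow is bounded in $H^1$ modulo $\mathrm{span}_{\mathbb R}\{i\phi,\phi'\}$. Moreover, there are $c,C>0$, depending on the state and the ring, such that if $\delta=d_1(f(0))$ is small, then $d_1(f(t))\le C\delta$ for $|t|\le c/\delta$.*

**Theorem 2.** *Let $0<|b|<b_0$, and let $\mathcal U\subset\mathcal O$ be open and nonempty. For every sufficiently large $j$ there is an $r\in\mathcal U$ such that $\phi$ is a stationary state with $j$ notches on the ring $L=jT$, and Eq. (1) has an $H^1$ solution on that ring with*

$$
\frac{c}{|t|}\le d_0(f(t))\le d_1(f(t))\le\frac{C}{|t|},\qquad -\infty<t\le t_0<0, \tag{3}
$$

*for some $c,C>0$. In particular $\phi$ is orbitally unstable. The same holds among the real trains, with $\mathcal U$ relatively open in $\mathcal O\cap\{r_1=0\}$ and $j$ even.*

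By Eq. (3), the time scale $1/\delta$ in Theorem 1 cannot be improved.

Since $g_b(\rho)=g_1(b\rho)/b$, small $b>0$ is equivalent by scaling to low density. Therefore *every* real-analytic, non-affine nonlinearity $g$ with $g'(0)>0$ has soliton trains that are linearly stable and nonlinearly unstable. By [4], the cubic nonlinearity has none in $H^2$.

## III. LINEAR STABILITY

Put $f=e^{-i\mu t}(\phi+v)$ and $y=(v,w)$, where $w=\bar v$. The linearized equation is $i\partial_ty=\sigma_3\mathcal Ly$, with

$$
\mathcal L=\begin{pmatrix}-\partial_x^2+W&g_b'(\rho)\phi^2\\ g_b'(\rho)\bar\phi^2&-\partial_x^2+W\end{pmatrix},\qquad W=g_b(\rho)+\rho g_b'(\rho)-\mu .
$$

We now treat $v$ and $w$ as independent. The *sector* with Floquet exponent $\xi\in\mathbb R/\mathbb Z$ is defined by

$$y(x+T)=e^{2\pi i\xi}e^{i\theta\sigma_3}y(x).$$

Let $\mathcal L_\xi$ be the self-adjoint restriction of $\mathcal L$ to this sector. A ring with $j$ notches carries the sectors $\xi\in j^{-1}\mathbb Z$.

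Orthogonality in this section refers to the indefinite product

$$[y,\tilde y]=\int_0^T(v\bar{\tilde v}-w\bar{\tilde w})\,dx .$$

An eigenfunction of $\sigma_3\mathcal L_\xi$ with frequency $\omega$ has *norm* $[y,y]$ and *energy* $(\mathcal Ly,y)=\omega[y,y]$. The spectrum of $\sigma_3\mathcal L_\xi$ is symmetric under $\omega\mapsto\bar\omega$. The conjugation $y^*=(\bar w,\bar v)$ sends $(\omega,\xi)$ to $(-\bar\omega,-\xi)$ and reverses the norm.

Let $\mathcal T(\omega)$ map the Cauchy data at $0$ of a solution of $\sigma_3\mathcal Ly=\omega y$ to $e^{-i\theta\sigma_3}(y,y')(T)$. The zeros in $\omega$ of

$$D(\omega,\xi)=\det\big(e^{2\pi i\xi}-\mathcal T(\omega)\big)$$

are the eigenvalues of $\sigma_3\mathcal L_\xi$, with their algebraic multiplicities [14].

### A. Cubic nonlinearity

The squared eigenfunctions used below are those of [4]. We also need multiplicities, signs, and a convexity property. The root-counting argument for convexity is adapted from Levermore's proof of hyperbolicity for the Whitham equations [15].

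**Lemma 1.** *Let $b=0$. There is a strictly convex function $\Omega$ on $\mathbb R$, analytic away from its zeros $0$ and $1$, with the following properties.*

*(a) The one-sided slopes $V_1,V_2$ at $0$ and $V_3,V_4$ at $1$ satisfy $V_1<V_2<0<V_3<V_4$. Near the origin,*

$$
D(\omega,\xi)=(2\pi)^4\prod_{l=1}^4(\xi-\omega/V_l)+O\big((|\omega|+|\xi|)^5\big). \tag{4}
$$

*(b) For each $k\ne0,1$ there is an eigenfunction $y_k$ of positive norm, with exponent $k$ and frequency $\Omega(k)$. In each sector, the functions $y_k$ and $y_k^*$ that belong to it are mutually orthogonal. They account for all nonzero eigenvalues, with algebraic multiplicity.*

*(c) As $r\to(0,0,1)$, $\Omega(k)\to4k(k-1)$ locally uniformly.*

*Proof.* Set

$$
U=\begin{pmatrix}i\zeta&\phi\\ \bar\phi&-i\zeta\end{pmatrix},\qquad
M=\begin{pmatrix}-iA&B\\ B^\sharp&iA\end{pmatrix},
$$

where $A=2\zeta^2+\rho-\mu/2$, $B=-2\zeta\phi+i\phi'$, and $B^\sharp=-2\zeta\bar\phi-i\bar\phi'$. Equation (2) gives $M'=[U,M]$, so $\det M=4R(\zeta)$ does not depend on $x$. At $x=0$ we have $B^\sharp=B$ and

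$$A\pm B=2(\zeta\mp r_1/2)^2-(r_3\pm r_2)^2/2 .$$

Thus $R$ is a monic quartic with simple real roots $\zeta_1<\zeta_2<\zeta_3<\zeta_4$. The *gaps* $(\zeta_1,\zeta_2)$ and $(\zeta_3,\zeta_4)$ have lengths $r_2-r_1$ and $r_2+r_1$. They separate three closed *bands*, and the middle band has length $r_3-r_2$.

At each point of the curve $\omega^2=16R(\zeta)$, the system

$$\chi'=U\chi,\qquad M\chi=-\tfrac{i\omega}2\chi$$

has a one-dimensional space of solutions. Hence $\chi(x+T)=\lambda e^{i\theta\sigma_3/2}\chi(x)$, where $\lambda$ is holomorphic on the curve and $\lambda(\zeta,\omega)\lambda(\zeta,-\omega)=1$. Differentiating twice shows that $y=(\chi_1^2,\chi_2^2)$ solves $\sigma_3\mathcal Ly=\omega y$. Its exponent $k$ is given by $e^{2\pi ik}=\lambda^2$, and is an integer at each $\zeta_l$.

The projector of $M$ onto $\chi$ is $\frac12+iM/\omega$. First-order variation of the Floquet multiplier gives

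$$\partial_\zeta\log\lambda=\int_0^T\mathrm{tr}\big[(\tfrac12+iM/\omega)\,\partial_\zeta U\big]dx .$$

Writing $Q(\zeta)$ for the mean of $A$ over a period, we obtain

$$
\frac{dk}{d\zeta}=\frac{2T}{\pi}\frac{Q}{\omega},\qquad
\frac{d\omega}{dk}=\frac{4\pi R'}{TQ}. \tag{5}
$$

In a gap $dk$ is imaginary, while $k$ is an integer at both ends. Therefore $\int_{\rm gap}Q|R|^{-1/2}d\zeta=0$. The quadratic $Q$ thus has exactly one zero in each gap, and $\mathrm{Im}\,k\neq0$ inside the gaps.

On the bands choose $\omega=4\,\mathrm{sgn}(Q)\sqrt R$, so that $k$ increases with $\zeta$. Normalize $k(\zeta_1)=k(\zeta_2)=0$ and $k(\zeta_3)=k(\zeta_4)$. The latter is an integer depending continuously on $r$, so it is constant. As $r\to(0,0,1)$ the gaps close, $T\to\pi$, and $dk/d\zeta\to1$. This convergence holds in $L^1_{\rm loc}$, since each gap contributes to $|Q|/\sqrt R$ a factor at most $1+(\text{gap length}/\text{distance to the gap})^{1/2}$. Hence $k(\zeta_3)=1$. Defining $\Omega(k)=\omega$ on the bands, we obtain (c) from the same limit.

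For real $V$, the cubic $4\pi R'-VTQ$ integrates to zero against $|R|^{-1/2}$ over each gap. It therefore has a root in each gap, and at most one root in the bands, counting multiplicity. So $4\pi R'/(TQ)$ is injective on the union of the bands and has nonzero derivative there. It tends to $\pm\infty$ as $\zeta\to\pm\infty$, and is negative at $\zeta_2$ and positive at $\zeta_3$. It is consequently strictly increasing on that union. This proves the convexity of $\Omega$ and the ordering of the $V_l$.

For small $\omega\ne0$, the four roots of $16R(\zeta)=\omega^2$ give the exponents $\omega/V_l+O(\omega^2)$, which are distinct. Thus

$$
D(\omega,\xi)=\prod_{\zeta:\,16R(\zeta)=\omega^2}\big(e^{2\pi i\xi}-\lambda(\zeta,\omega)^2\big),
$$

first for small $\omega$ and then for all $\omega$ by analyticity. This gives Eq. (4).

A factor can vanish for real $\xi$ only if $|\lambda|=1$. In that case the identity

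$$(|\chi_1|^2-|\chi_2|^2)'=-2\,\mathrm{Im}\,\zeta\;|\chi|^2$$

forces $\zeta$ to be real, and hence to lie in a band. Each such zero is simple on the curve, because $Q\ne0$ on the bands. The multiplicity of an eigenvalue is therefore the number of points of the curve that produce it.

For real $\zeta$ the quantity $|\chi_1|^2-|\chi_2|^2$ is constant, and $M\chi=-\frac{i\omega}2\chi$ gives

$$A(|\chi_1|^2-|\chi_2|^2)=\tfrac\omega2|\chi|^2 .$$

Averaging shows that $[y,y]$ has the sign of $\omega/Q$. So $y_k$ has positive norm, and the point $(\zeta,-\omega)$ gives $y_k^*$.

Finally, take real $\zeta\ne\tilde\zeta$ with the same exponent, and put $s=\chi_1\bar{\tilde\chi}_1-\chi_2\bar{\tilde\chi}_2$. The integrand of $[y,\tilde y]$ equals $(s^2)'/[2i(\zeta-\tilde\zeta)]$, and $s^2$ is periodic, so the integral vanishes. If $\zeta=\tilde\zeta$, the frequencies are distinct and orthogonality is automatic. ∎

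The modes with $0<k<1$ have negative energy and describe vibrations of the notches. All the others have positive energy. Convexity gives $\Omega(k)+\Omega(-k)>0$ and $\Omega(k)+\Omega(2-k)>0$. Hence

$$
\Omega(k')>|\Omega(k)|\qquad\text{for }0<k<1,\quad k'\in-k+\mathbb Z,\quad k'\notin[0,1]. \tag{6}
$$

It follows that in each sector $0<\xi<1$ the two negative-energy eigenvalues, $\Omega(\xi)$ and $-\Omega(1-\xi)$, are simple.

### B. Higher order nonlinearity

**Lemma 2.** *Let $|b|<b_0$. For $0<\xi<1$, the operator $\sigma_3\mathcal L_\xi$ has two simple real eigenvalues of negative energy, and the energy is $H^1$-coercive on the orthogonal complement of their eigenfunctions. For $\xi=0$, the generalized kernel has dimension four, and the energy is coercive on its orthogonal complement.*

*Proof.* First let $b=0$. We use Keldysh's theorem [16]: a bounded perturbation of a self-adjoint operator with trace-class resolvent has a complete system of root vectors. Applying the resolvent shows that the system is complete in $H^1$ too. By Lemma 1, the energy is then nonnegative on each of the stated complements. It is nondegenerate there, and hence coercive by Gårding's inequality and compactness. In particular, $\mathcal L_\xi$ has exactly two negative eigenvalues for $\xi\ne0$.

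For general $b$ we claim that

$$
D(0,\xi)=(e^{2\pi i\xi}-1)^4,\qquad D(\omega,\xi)=O\big((|\omega|+|\xi|)^4\big). \tag{7}
$$

This structure is familiar from modulation theory [6], and it can be checked directly. The solutions $n_1=(i\phi,-i\bar\phi)$ and $n_2=(\phi',\bar\phi')$ are fixed by $\mathcal T(0)$. The map $\mathcal T(0)$ also preserves the nondegenerate Wronskian $\mathcal W(y,\tilde y)=y\cdot\bar{\tilde y}'-y'\cdot\bar{\tilde y}$. Equation (2) and the periodicity of $\rho$ give $\mathcal W(n_l,n_m)=0$ and $[n_l,n_m]=0$. By Green's identity,

$$\mathcal W(\mathcal T(\omega)n_l,n_m)=\omega[n_l,n_m]+O(\omega^2)=O(\omega^2).$$

In a basis beginning with $n_1,n_2$, the diagonal $2\times2$ blocks of $\mathcal T(\omega)$ are therefore $I+O(\omega)$, and the lower left block is $O(\omega^2)$. This proves Eq. (7).

After rescaling $x$ and removing the Floquet phases, the operators form an analytic family on a fixed domain. By Eq. (7), $\mathcal L_\xi$ is invertible for $\xi\ne0$, so it still has exactly two negative eigenvalues.

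Also by Eq. (7), the function $\xi^{-4}D(V\xi,\xi)$ is analytic at $\xi=0$. At $\xi=b=0$ its zeros $V_l$ are simple, by Eq. (4). The implicit function theorem then continues the two negative-energy eigenvalues as simple eigenvalues for $|b|<b_0$, uniformly for $\xi$ near $0$. Conjugation covers $\xi$ near $1$. Equation (6) and compactness cover the remaining $\xi$.

These eigenvalues stay real by the symmetry $\omega\mapsto\bar\omega$. They do not vanish, and the norm of a simple real eigenvalue cannot vanish, so their energies stay negative. They exhaust the negative directions of $\mathcal L_\xi$, which proves the first assertion.

At $\xi=0$, Eqs. (4) and (7) show that zero retains multiplicity four. Its spectral projector depends continuously on $(r,b)$, so coercivity on the complement persists. ∎

The complements in Lemma 2 are invariant and carry a positive conserved energy. Hence all frequencies are real, which is the first assertion of Theorem 1.

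## IV. DYNAMICS UNDER PERTURBATION

We now fix a ring carrying $\phi$. We first remove phase and drift, and then construct a growing solution under three conditions on the modes.

### A. Removal of phase and drift

Regard $X=H^1(\mathbb R/L\mathbb Z)$ as a real space, with pairing $\langle u,v\rangle=\mathrm{Re}\int u\bar v$. Identify $z\in X$ with $y=(z,\bar z)$. The action

$$S(u)=\tfrac12\int\big(|u'|^2+G_b(|u|^2)-\mu|u|^2\big)dx$$

satisfies $S'(\phi)=0$ and $S''(\phi)=\mathcal L$.

Let $N=\mathrm{span}\{i\phi,\phi'\}$, and let $\Pi$ be the $L^2$-orthogonal projection onto $N^\perp$. Lemma 2 gives an invariant splitting $X=X_0\oplus X_-\oplus X_+$. Here $X_0$ is the generalized kernel, $X_-$ is finite dimensional with negative energy, and the energy is coercive on $X_+$.

The plane $N$ is Lagrangian in the four-dimensional symplectic space $X_0$. Therefore the functionals

$$\ell_1(z)=\langle\phi,z\rangle,\qquad \ell_2(z)=\langle i\phi',z\rangle$$

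are coordinates on $X_0/N$. They vanish on $X_\pm$ and on the range of $-i\mathcal L$. It follows that

$$
\|z\|_*^2=\langle\mathcal Lz_+,z_+\rangle-\langle\mathcal Lz_-,z_-\rangle+\ell_1(z)^2+\ell_2(z)^2
$$

is conserved by the linearized flow. It vanishes exactly on $N$, and it is equivalent to $\|z\|_{H^1}^2$ on $N^\perp$. This proves the second assertion of Theorem 1.

Since $X_0$ and $X_-$ are finite dimensional and consist of smooth functions, the form $\|z\|_*^2-\|z'\|_{L^2}^2$ is bounded on $L^2$. Consequently the associated bilinear form satisfies

$$
|(z,z')_*|\le C\|z\|_{H^1}^2\qquad\text{for smooth }z. \tag{8}
$$

Near the orbit, write

$$f=e^{-i\mu t-i\vartheta(t)}(\phi+z)(t,x-x_0(t)),\qquad z\in N^\perp .$$

Then $d_s(f)$ is comparable to $\|z\|_{H^s}$ for $s=0,1$. The condition $\partial_tz\in N^\perp$ determines $\dot\vartheta=\alpha(z)$ and $\dot x_0=\beta(z)$ through an invertible $2\times2$ system. The functions $\alpha,\beta$ are analytic near $0$ in $H^1$ and vanish at $0$. We obtain

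$$
\partial_tz=F(z)=\Lambda z+\Pi\big[\mathcal N(z)+\alpha(z)\,iz+\beta(z)\,z'\big], \tag{9}
$$

where $\Lambda=-\Pi i\mathcal L$, and $\mathcal N(z)=-i[S'(\phi+z)-\mathcal Lz]$ is a pointwise nonlinearity vanishing to second order.

The operator $\Lambda$ has compact resolvent and is skew for $(\cdot,\cdot)_*$. Its spectrum is therefore imaginary and semisimple. Its kernel is isomorphic to $X_0/N$.

Let $z,\tilde z\in N^\perp$ be smooth and small in $H^1$, and put $e=z-\tilde z$. Write

$$\beta(z)z'-\beta(\tilde z)\tilde z'=\beta(z)e'+[\beta(z)-\beta(\tilde z)]\tilde z' .$$

Equation (8) and the algebra property of $H^1$ then give

$$
|(e,F(z)-F(\tilde z))_*|\le C_0\big(\|z\|_{H^1}+\|\tilde z\|_{H^2}\big)\|e\|_*^2 . \tag{10}
$$

Taking $\tilde z=0$ yields $\big|\frac d{dt}\|z\|_*\big|\le C\|z\|_*^2$ for smooth solutions. By approximation of the initial data, this completes the proof of Theorem 1. ∎

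### B. Growth at resonance

Let $\mathcal C$ be the symmetric trilinear form given by the third derivative, at $v=w=0$, of

$$\int_0^TG_b\big((\phi+v)(\bar\phi+w)\big)\,dx .$$

**Proposition 3.** *Let $\kappa\in j^{-1}\mathbb Z$ with $2\kappa\notin\mathbb Z$, and let $\omega\neq0$ be real. Assume the following.*

1. *$\omega$ is a simple eigenvalue in the sector $\kappa$, and $-2\omega$ is a simple eigenvalue in the sector $-2\kappa$. Their eigenfunctions $Y_1,Y_2$ both have norm $+1$.*
2. *$D(3\omega,3\kappa)\,D(4\omega,4\kappa)\ne0$.*
3. *$\Gamma=\mathcal C(Y_1,Y_1,Y_2)\ne0$.*

*Then Eq. (1) has a solution satisfying Eq. (3).*

No condition is placed on the harmonics beyond the fourth.

*Proof.* Let $\mathcal V$ be the space of trigonometric polynomials $Z(\tau)$ whose values are smooth elements of $N^\perp$ and which satisfy

$$e^{-i\theta}Z(\tau,x+T)=Z(\tau-2\pi\kappa,x).$$

The coefficient of $e^{-im\tau}$, called the $m$th harmonic, lies in the sector $m\kappa$. The map $z\mapsto e^{-i\theta}z(\cdot+T)$ fixes $\phi$ and $N$ pointwise, so it commutes with $F$. Hence the homogeneous Taylor terms $F_2,F_3,\dots$ of $F$ preserve $\mathcal V$.

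Put $\mathcal D=\omega\partial_\tau-\Lambda$. By semisimplicity and elliptic regularity, $\mathcal V=\ker\mathcal D\oplus\mathrm{ran}\,\mathcal D$. Let $P$ be the projection onto the kernel. In the harmonics $|m|\le4$, the kernel is spanned by $\ker\Lambda$, $Y_1e^{-i\tau}$, $Y_2e^{2i\tau}$, and their conjugates.

We seek a formal solution of Eq. (9) of the form

$$
z=\sum_{n\ge1}t^{-n}Z_n(\omega t,s),\qquad s=\log|t|, \tag{11}
$$

where each $Z_n$ is a polynomial in $s$ with values in $\mathcal V$.

*Leading order.* Choose the phase of $Y_2$ so that $\Gamma=i|\Gamma|$. With real $a_1,a_2$, take

$$Z_1=a_1(Y_1e^{-i\tau}+Y_1^*e^{i\tau})+a_2(Y_2e^{2i\tau}+Y_2^*e^{-2i\tau}).$$

At order $t^{-2}$ we need $\mathcal DZ_2=Z_1+F_2(Z_1)$. This is solvable if $P[Z_1+F_2(Z_1)]=0$.

The linear parts of $\alpha$ and $\beta$ are invariant under the shift by $T$, so they vanish on the sectors $\pm\kappa$ and $\pm2\kappa$. Thus $F_2(Z_1)=\Pi\mathcal N_2(Z_1)$, where $\mathcal N_2$ is the quadratic part of $\mathcal N$. This expression contains only harmonics $|m|\le4$.

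We first check the zeroth harmonic. For $\mathcal X=i$ or $\partial_x$, invariance of the action gives $\langle S'(\phi+z),\mathcal X(\phi+z)\rangle=0$. The quadratic part of this identity is

$$\langle\mathcal N_2(z),i\mathcal X\phi\rangle=\langle\mathcal Lz,\mathcal Xz\rangle .$$

Since $\mathcal LZ_1=i\omega\partial_\tau Z_1$, the right side at $z=Z_1$ equals $-\frac\omega2\partial_\tau\langle Z_1,i\mathcal XZ_1\rangle$, which has zero mean. So $\ell_1$ and $\ell_2$ annihilate the zeroth harmonic, and it has no component in $\ker\Lambda$.

The component of $\mathcal N_2(Z_1)$ along $Y_l$ is $-\frac i2\mathcal C(Z_1,Z_1,Y_l^*)$, restricted to the appropriate harmonic. The remaining solvability conditions are therefore

$$a_1-i\bar\Gamma a_1a_2=0,\qquad a_2-\tfrac i2\bar\Gamma a_1^2=0 .$$

They are satisfied by $a_1=\sqrt2/|\Gamma|$ and $a_2=1/|\Gamma|$. This determines $Z_1$ and $(1-P)Z_2$.

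*Higher orders.* For $n\ge2$, the terms of order $t^{-n-1}$ give

$$
\mathcal DZ_{n+1}=(n-\partial_s)Z_n+2F_2(Z_1,Z_n)+R_n ,
$$

where $F_2$ is now polarized and $R_n$ depends only on $Z_1,\dots,Z_{n-1}$. Suppose that these and $(1-P)Z_n$ are known. The solvability condition is

$$
(n+\mathcal K-\partial_s)PZ_n=\text{a known polynomial in }s,\qquad \mathcal K=2PF_2(Z_1,\cdot). \tag{12}
$$

The operator $\mathcal K$ changes the harmonic index by at most two. The frequencies on the ring lie within a bounded distance of the numbers $\pm(2\pi l/L)^2$, $l\in\mathbb Z$, so they leave arbitrarily long gaps. There are thus arbitrarily large $m_0$ for which the harmonics $m_0+1$ and $m_0+2$ are absent from $\ker\mathcal D$.

For such an $m_0$, the part of $\ker\mathcal D$ with $|m|\le m_0$ is finite dimensional and invariant under $\mathcal K$. If $m_0$ is large, it contains the right side of Eq. (12). On polynomials with values in a finite-dimensional space, $n+\mathcal K-\partial_s$ is onto, as one sees from the Jordan form of $\mathcal K$. This determines $PZ_n$ and then $(1-P)Z_{n+1}$, completing the induction.

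*The exact solution.* Let $\tilde z$ be the sum of the first $K$ terms of Eq. (11). For $t$ sufficiently negative, depending on $K$,

$$
\|\tilde z\|_{H^2}\le C_1/|t|,\qquad \|\partial_t\tilde z-F(\tilde z)\|_{H^1}\le|t|^{-K}.
$$

The constant $C_1$ does not depend on $K$.

Let $z_\nu$ be the smooth solution with $z_\nu(-\nu)=\tilde z(-\nu)$, and put $e=z_\nu-\tilde z$. As long as $\|e\|_{H^1}\le t^{-2}$, Eq. (10) gives

$$
\frac d{dt}\|e\|_*\le\frac{C_2}{|t|}\|e\|_*+C_3|t|^{-K},
$$

with $C_2$ independent of $K$. Choose $K\ge\max(4,C_2+2)$. Multiplying by $|t|^{C_2}$ and integrating from $-\nu$ gives $\|e(t)\|_*\le C_3|t|^{1-K}$.

The continuity argument therefore closes on $[-\nu,t_0]$, for some $t_0<0$ independent of $\nu$. On that interval

$$z_\nu=Z_1(\omega t)/t+o(1/|t|)\quad\text{in }H^1,$$

uniformly in $\nu$. Since $\|Z_1(\tau)\|_{L^2}$ is bounded below, Eq. (3) holds there with constants independent of $\nu$.

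Let $f_\nu$ be the corresponding solutions of Eq. (1), normalized by $f_\nu(t_0)=\phi+z_\nu(t_0)$. A subsequence of these data converges weakly in $H^1$ and strongly in $L^2$. The $f_\nu$ stay in a small $H^1$ neighborhood of the orbit, so Gronwall's inequality gives convergence in $L^2$ on compact time intervals. The limit is an $H^1$ solution on $(-\infty,t_0]$. The lower bound in Eq. (3) passes to the limit by strong convergence, and the upper bound by weak lower semicontinuity. ∎

## V. RESONANT STATES

It remains to verify the three conditions of Proposition 3. The first holds for trains of every shape. The other two are checked in the weakly nonlinear limit and extended by analyticity.

### A. Location of the resonance

Let $b=0$. The function $2\Omega(k)+\Omega(1-2k)$ is convex on $[\frac12,1]$. It is negative at $\frac12$ and positive at $1$. It therefore has a unique zero $\kappa\in(\frac12,1)$, and this zero is simple:

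$$
2\Omega(\kappa)+\Omega(1-2\kappa)=0. \tag{13}
$$

Physically, two quanta of a negative-energy mode and one sound quantum can be created at no cost in energy or quasimomentum.

Put $\omega=\Omega(\kappa)<0$, which is a simple eigenvalue by Eq. (6). The eigenvalue $-2\omega=\Omega(1-2\kappa)$ in the sector $-2\kappa$ is simple as well. Indeed, the other positive eigenvalues in that sector are of three kinds:

- $\Omega(k)$ with $k\le-2\kappa$. These are larger, by monotonicity.
- $\Omega(k)$ with $k\ge3-2\kappa$. These are larger, since $\Omega(3-2\kappa)>2(1-\kappa)V_4>2(1-\kappa)V_3>2|\Omega(\kappa)|$.
- $-\Omega(2\kappa-1)$. This is smaller, by Eq. (6).

Both eigenfunctions have positive norm. By analytic perturbation theory and the implicit function theorem, condition 1 holds for $|b|<b_0$, with $\kappa\in(\frac12,1)$ and $\omega$ analytic in $(r,b)$. The functions

$$|\Gamma|^2\qquad\text{and}\qquad\Delta=|D(3\omega,3\kappa)D(4\omega,4\kappa)|^2$$

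are also real analytic in $(r,b)$.

### B. Weakly nonlinear limit

**Lemma 4.** *There is a point $r^*\in\mathcal P$ with $r_1^*=0$ such that, for all sufficiently small $b\ne0$, the function*

$$
\Xi=|\Gamma|^2\,\Delta\;\frac{\partial\kappa}{\partial r_2}\;\frac{\partial(\kappa,\theta)}{\partial(r_1,r_2)}
$$

*is nonzero at $(r^*,b)$.*

*Proof.* Take $r=(\varepsilon(a_+-a_-),\,\varepsilon(a_++a_-),\,1)$ with $a_\pm>0$, and write $\phi=\varepsilon\Phi$. At $\varepsilon=0$ we have

$$\Phi_0=a_+e^{ix}-a_-e^{-ix},\qquad T=\theta=\pi .$$

By Lemma 1(c), $\kappa\to\frac23$. The resonant eigenvalues tend to $-\frac89$ and $\frac{16}9$, and their eigenfunctions tend to

$$Y_1=\pi^{-1/2}(e^{ix/3},0),\qquad Y_2=\pi^{-1/2}(e^{-5ix/3},0).$$

At $\varepsilon=0$ these eigenvalues are simple. So are the root $\kappa=\frac23$ and the zero $x=\pi$ of $(|\Phi_0|^2)'$. Hence $\Phi,T,\theta,\kappa,\omega,Y_1,Y_2$ all depend analytically on $(\varepsilon^2,b,a_\pm)$ near $\varepsilon=b=0$, with a suitable choice of phases.

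*Third and fourth harmonics.* At $\varepsilon=0$, the eigenvalues in the sector $\xi$ are $4k(k-1)$ for $k\in\xi+\mathbb Z$, and $-4k(k-1)$ for $k\in-\xi+\mathbb Z$. The value $3\omega=-\frac83$ lies in the sector $0$, whose eigenvalues are integers. The value $4\omega=-\frac{32}9$ lies in the sector $\frac23$, whose negative eigenvalues are $-\frac89,-\frac{16}9,-\frac{40}9,\dots$. Neither value is an eigenvalue, so $\Delta\ne0$ for small $\varepsilon$.

*Variation of $\kappa$ and $\theta$.* Let $b=0$ and $q_k=[\theta+2\pi(k-1)]/T$. Project Eq. (2) onto $e^{iq_1x}$ and $e^{iq_0x}$, and apply first-order perturbation theory to the two simple eigenvalues. Up to errors $O(\varepsilon^4)$,

$$
\mu-q_1^2=2\varepsilon^2(a_+^2+2a_-^2),\qquad \mu-q_0^2=2\varepsilon^2(a_-^2+2a_+^2),
$$

$$
\Omega(k)=q_k^2-\mu+4\varepsilon^2(a_+^2+a_-^2)\qquad(k=\kappa,\ 1-2\kappa).
$$

We also have the exact identity

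$$2q_\kappa^2+q_{1-2\kappa}^2=2q_0^2+q_1^2+(q_1-q_0)^2(6\kappa^2-4\kappa).$$

Together with Eq. (13), these relations give

$$
\frac\theta\pi=1+\frac{\varepsilon^2}2(a_+^2-a_-^2)+O(\varepsilon^4),\qquad
\kappa=\frac23-\frac{\varepsilon^2}8(a_+^2+2a_-^2)+O(\varepsilon^4). \tag{14}
$$

The errors are analytic in $a_\pm$ and may be differentiated. The last two factors of $\Xi$ are therefore nonzero for small $\varepsilon>0$.

*The coupling.* In the equation for $\Phi$ and in its linearization, the nonlinearity is

$$g_b(\varepsilon^2\rho)=2\varepsilon^2\rho+b^{p-1}\varepsilon^{2p}\big[\gamma_p\rho^p+O(b\varepsilon^2)\big].$$

Regard $b^{p-1}\varepsilon^{2p}$ as an independent small parameter. It follows that $\Phi,T,\theta,\kappa,Y_1,Y_2$ differ from their values at $b=0$ by $O(|b|^{p-1}\varepsilon^{2p})$.

The term $\rho^2$ of $G_b$ contributes to $\Gamma$ a factor $\varepsilon$ times an analytic function of these quantities. Its contribution thus changes by only $O(|b|^{p-1}\varepsilon^{2p+1})$. For the other terms, the second components of $Y_1,Y_2$ are $O(\varepsilon^2)$, and

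$$\partial_v^3G_b\big((\phi+v)(\bar\phi+w)\big)\big|_{v=w=0}=g_b''(\rho)\bar\phi^3 .$$

Consequently

$$
\Gamma(\varepsilon,b)-\Gamma(\varepsilon,0)=\frac{p(p-1)\gamma_p}{\pi^{3/2}}\,b^{p-1}\varepsilon^{2p-1}\big[I_p+O(\varepsilon^2)\big], \tag{15}
$$

where

$$I_p=\int_0^\pi|\Phi_0|^{2p-4}\,\bar\Phi_0^3\,e^{-ix}\,dx .$$

Shift $x$ by $\pi/2$. This shows that $|I_p|/\pi$ is the coefficient of $e^{ix}$ in

$$(a_+e^{ix}+a_-e^{-ix})^{p-2}(a_+e^{-ix}+a_-e^{ix})^{p+1},$$

which is positive. For the quintic term, $|I_2|=3\pi a_+a_-^2$.

Now fix $a_+=a_-=\frac12$ and a small $\varepsilon>0$, and call the resulting point $r^*$. By Eq. (15), the analytic function $b\mapsto|\Gamma(r^*,b)|^2$ is not identically zero. It is therefore nonzero for all small $b\ne0$. The other factors of $\Xi$ are nonzero at $b=0$, and so remain nonzero for small $b$. ∎

### C. Proof of Theorem 2

Enlarge $\mathcal O$, if necessary, so that it contains $r^*$, and decrease $b_0$ accordingly. Fix $0<|b|<b_0$. By Lemma 4, the analytic function $\Xi(\cdot,b)$ is not identically zero on the convex set $\mathcal O$, nor on its convex section $r_1=0$. It is therefore nonzero on a dense open subset of each.

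Shrink $\mathcal U$ so that $\Xi\ne0$ on it. The map $r\mapsto(\kappa,\theta/2\pi)$ is then open, and the image of $\mathcal U$ contains a disc. For every sufficiently large $j$, this disc contains a point of $j^{-1}\mathbb Z^2$.

At a preimage of that point, $\phi$ is periodic on the ring $L=jT$, and the ring carries both resonant modes. All three conditions of Proposition 3 hold, which gives Eq. (3).

For real trains $\theta=\pi$, and $\partial\kappa/\partial r_2\ne0$ shows that $\kappa(\mathcal U)$ contains an interval. The same argument applies for every sufficiently large even $j$. ∎

## VI. CONCLUSION

Under a weak higher order nonlinearity, the soliton trains of the repulsive NLSE keep their linear stability, and a disturbance of size $\delta$ stays of that size for a time of order $1/\delta$. This gives a rigorous form to the robustness observed in [1]. Stability for all time is lost. Unstable stationary states are dense among trains of every shape, both real and intrinsically complex.

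The instability is slow. At $b=0$ the coupling $\Gamma$ must vanish identically, since otherwise the smooth solutions constructed in Proposition 3 would contradict the stability theorem of [4]. Thus $\Gamma=O(b)$. In the solution constructed here, a small disturbance of size $\delta$ needs a time of order $1/(|\Gamma|\delta)$ to double. The instability also requires a tuned state, so it would easily escape a finite simulation.

The theorems do not give an explicit minimum number of notches, and the distance reached in Eq. (3) is not claimed to be uniform in $b$ or $j$. All-time stability away from resonance remains open. This includes the two-node state simulated in [1], to which only Theorem 1 applies.
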